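\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Null}{\operatorname{Null}_J}
\newcommand{\KJ}{\mathcal K_J^{\mathrm{an}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of the null locus theorem for the $J$-equation]
{A short proof of the null locus theorem for the $J$-equation under the boundary cone condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Liu proved that the $J$-null locus of a $J$-big pair of K\"ahler classes satisfying the smooth boundary cone condition is a finite union of divisors and equals the $J$-non-ample locus. We give a short proof, which works in every dimension $n\ge2$ and does not assume $J$-bigness. Beyond textbook K\"ahler geometry it uses only G.~Chen's existence theorem for uniformly stable pairs, which the original proof also uses. The main step is a Hodge index inequality, obtained by a pointwise computation with harmonic representatives.
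\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $X$ be a compact connected K\"ahler manifold of dimension $n\ge2$, let $\alpha,\beta$ be K\"ahler classes, and put $c=n\,\beta\cdot\alpha^{n-1}/\alpha^n$. A \emph{subvariety} will always mean an irreducible closed analytic set $V\subset X$ of dimension $p$, with $1\le p\le n-1$. It is \emph{null} if
\[
 \int_V(c\,\alpha^p-p\,\beta\,\alpha^{p-1})=0.
\]
The union of the null subvarieties is denoted by $\Null(\alpha,\beta)$. We write $[D]$ for the current of integration on a divisor and $\{\cdot\}$ for cohomology classes, with $dd^c\log|f|^2=[\operatorname{div}f]$.

For positive $(1,1)$-forms $A,B$ and a subspace $W\subset T^{1,0}_xX$, let $\tr_{A|W}B$ be the trace of $B|_W$ with respect to $A|_W$. Put
\[
 P_B(A)(x)=\max\{\tr_{A|H}B:\ H\subset T_x^{1,0}X\text{ a complex hyperplane}\},
\]
and set $P_B(A)=+\infty$ where $A$ is not positive definite. Let $S$ be a closed positive $(1,1)$-current and $\chi'$ a K\"ahler form. The inequality $P_{\chi'}(S)\le c$ means the following: for every chart $O$, every $O'\Subset O$, and every constant K\"ahler form $\chi_0\le\chi'$ on $O$, the standard mollifications of $S$ satisfy $P_{\chi_0}(S*\rho_\delta)\le c$ on $O'$ for all small $\delta>0$.

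Following \cite{L1}, let $\KJ(\alpha,\beta)$ be the set of currents $T=S+\varepsilon\chi'$ in $\alpha$, where $\varepsilon>0$, $\chi'\in\beta$ is any K\"ahler form, and $S$ is a closed positive current with analytic singularities and $P_{\chi'}(S)\le c$. Analytic singularities means that the local potentials have the form $a\log\sum_j|f_j|^2+g$, with $a>0$, $f_j$ holomorphic and $g$ smooth. The pair $(\alpha,\beta)$ is \emph{$J$-big} if $\KJ(\alpha,\beta)\ne\varnothing$. Its \emph{$J$-non-ample locus} is
\[
 E_{nJ}(\alpha,\beta)=\bigcap_{T\in\KJ(\alpha,\beta)}E_+(T),
\]
where $E_+(T)$ is the set of points at which $T$ has positive Lelong number.

\begin{theorem}\label{thm:main}
Suppose that there are K\"ahler forms $\omega\in\alpha$ and $\chi\in\beta$ with
\begin{equation}\label{eq:bc}
 c\,\omega^{n-1}-(n-1)\,\chi\wedge\omega^{n-2}\ge0 .
\end{equation}
Then:
\begin{enumerate}
\item[(i)] $\Null(\alpha,\beta)=D_1\cup\dots\cup D_N$ for finitely many prime divisors $D_i$ \textup{(}possibly $N=0$\textup{)};
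\item[(ii)] $D_1\cup\dots\cup D_N\subset E_+(T)$ for every $T\in\KJ(\alpha,\beta)$;
\item[(iii)] there is $T_0=S+\varepsilon\chi\in\KJ(\alpha,\beta)$ with $E_+(T_0)=D_1\cup\dots\cup D_N$.
\end{enumerate}
Consequently $(\alpha,\beta)$ is $J$-big and $E_{nJ}(\alpha,\beta)=\Null(\alpha,\beta)$.
\end{theorem}

\subsection*{Previous results}
Theorem~\ref{thm:main} is an analogue of the theorem of Collins and Tosatti \cite{CT} on nef and big classes. It is due to Liu \cite[Theorem~1]{L1} when $n\ge4$ and the pair is assumed to be $J$-big. Threefolds are treated in \cite{L2}. Fu and Zhang \cite{FZ} removed the $J$-bigness assumption by an estimate on modified nef classes, relying on \cite{L1,L2} for the construction of $T_0$.

The core of \cite{L1} is the negative definiteness of an intersection matrix of the $D_i$. Its proof uses asymptotic slopes of the $J$-functional, uniform $C^0$ and weighted $C^2$ estimates for degenerating $J$-equations on resolutions of the $D_i$, and the Demailly--P\u aun theorem \cite{DP}. The rest of the argument uses the divisorial Zariski decomposition \cite{B} and the existence theorems of Chen \cite{Ch} and Fang--Ma \cite{FM1}.

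Later work assumes only numerical semistability. Finiteness of the null divisors is proved in \cite{FZ,SSD}, and finiteness of all null subvarieties in \cite{L3}. Fang and Ma \cite{FM2} prove regularity of the weak solution off the null locus. Combining their results with a Bergman kernel regularization, Liu \cite[Theorem~1.4]{L4} constructs a strict subsolution whose pole set is the null locus. As he notes, its remainder $g$ is shown to be smooth only after blowing up, so this conclusion is weaker than (iii). See \cite{FYZZ,FLZZ} for related equations.

\subsection*{What is new}
The contribution of this paper is the proof. Of the tools just listed, it keeps only Chen's theorem. That theorem concerns uniformly stable pairs, which have no null subvarieties. No lemma of \cite{L1} or of the later papers is assumed. Two elementary arguments replace the other tools.

\begin{itemize}
\item \emph{A Hodge index inequality on $X$ that follows directly from \eqref{eq:bc}} (Lemma~\ref{lem:hodge}). The inequalities of this type in \cite{Co} and \cite[\S3.2]{L1} start from a solution of the equation and choose a representative adapted to the linearized operator. We use the same second-order expansion, but with the $\omega$-harmonic representative. No solution is then needed, so there is no limit in which strictness could be lost. Finiteness and negativity of the null divisors follow as they do for curves on a surface.
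\item \emph{An averaging step} (Proposition~\ref{prop:sub}). The strict subsolution required for (iii) is the average of $\omega$ and the solution of one nearby stable $J$-equation. No estimate on that solution is needed.
\end{itemize}
The reduction to divisors, the shape of $T_0$, and the gluing argument for (ii) follow \cite{L1}. They are short, and we prove them in full.

\section{Preliminaries}

We use three facts about positive Hermitian forms $A,B$.
\begin{enumerate}
\item[(a)] If $\dim W=p$, then $p\,B\wedge A^{p-1}|_W=(\tr_{A|W}B)\,A^p|_W$.
\item[(b)] If $B\ge mA$ with $m>0$, and $W\subsetneq W'$, then $\tr_{A|W}B+m\le\tr_{A|W'}B$.
\item[(c)] The function $A\mapsto P_B(A)$ is continuous, convex and nonincreasing. It strictly decreases when a positive definite form is added to $A$.
\end{enumerate}
They follow from the formula $\tr_{A|W}B=\sum_i|e_i|_B^2/|e_i|_A^2$, valid for any $A$-orthogonal basis $(e_i)$ of $W$. For convexity and monotonicity, take a basis orthogonal for both of the forms being compared.

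Fix $\omega,\chi$ as in Theorem~\ref{thm:main}, and fix $m>0$ with $\chi\ge m\omega$. Put
\[
 \Phi_p=c\,\omega^p-p\,\chi\wedge\omega^{p-1},\qquad \Phi_0=c,\qquad \deg V=\int_V\omega^p .
\]
By (a), condition \eqref{eq:bc} says that $P_\chi(\omega)\le c$. By (b), it follows that $\tr_{\omega|W}\chi\le c-m$ when $\dim W\le n-2$. Integrating over the regular part of a subvariety gives
\begin{equation}\label{eq:nef}
 \int_V\Phi_p\ge0\quad(p=n-1),\qquad\quad \int_V\Phi_p\ge m\deg V\quad(p\le n-2).
\end{equation}
In particular, \emph{every null subvariety is a prime divisor}. We also use the pointwise bound on a smooth $(p,p)$-form $\Psi$ in the integrated form
\begin{equation}\label{eq:mass}
 \Bigl|\int_V\Psi\Bigr|\le C_n\,\sup_X|\Psi|_\omega\;\deg V ,
\end{equation}
where $C_n$ depends only on $n$.

The one substantial result we quote is the following.

\begin{theorem}[G.~Chen {\cite[Theorem~1.1]{Ch}}]\label{thm:chen}
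Let $\omega',\chi'$ be K\"ahler forms on $X$, and put $c'=n\int_X\chi'\wedge(\omega')^{n-1}/\int_X(\omega')^n$. Suppose that for some $\delta>0$ and all subvarieties $V$,
\[
 \int_V\bigl(c'(\omega')^p-p\,\chi'\wedge(\omega')^{p-1}\bigr)\ge\delta\int_V(\omega')^p .
\]
Then there is a K\"ahler form $A\in\{\omega'\}$ with $\tr_A\chi'=c'$. In particular, $P_{\chi'}(A)<c'$.
\end{theorem}

Chen writes $(n-p)\epsilon$ in place of $\delta$; one may take $\epsilon=\delta/n$. We call $c'$ the \emph{constant} of the pair $(\omega',\chi')$.

\section{The null divisors}

For $\xi,\xi'\in H^{1,1}(X,\R)$ define
\[
 L(\xi)=\int_X\Phi_{n-1}\wedge\xi,\qquad Q(\xi,\xi')=\int_X\Phi_{n-2}\wedge\xi\wedge\xi' .
\]
We apply $L$ and $Q$ to divisors through their classes. A prime divisor $D$ has $L(D)\ge0$, with equality exactly when $D$ is null. Two distinct prime divisors intersect in an effective $(n-2)$-cycle, possibly zero. Hence \eqref{eq:nef}, or $\Phi_0>0$ if $n=2$, gives
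\begin{equation}\label{eq:off}
 Q(D,D')\ge0\qquad\text{for prime divisors }D\ne D'.
\end{equation}

\begin{lemma}[Hodge index inequality]\label{lem:hodge}
If $\xi\ne0$ and $L(\xi)=0$, then $Q(\xi,\xi)<0$.
\end{lemma}

\begin{proof}
By solving a Poisson equation, choose a smooth form $\gamma\in\xi$ whose trace $k=\tr_\omega\gamma$ is constant. (This is the $\omega$-harmonic representative.) Consider the polynomial
\[
 F(s)=\int_X\bigl(c\,(\omega+s\gamma)^n-n\,\chi\wedge(\omega+s\gamma)^{n-1}\bigr).
\]
We have $F(0)=0$ by the definition of $c$, and $F'(0)=nL(\xi)=0$. Thus
\begin{equation}\label{eq:F}
 F(s)=\tbinom n2\,Q(\xi,\xi)\,s^2+O(s^3).
\end{equation}

At a point, let $B$ and $G$ be the Hermitian matrices of $\chi$ and $\gamma$ in an $\omega$-unitary frame, and put $\tau=c-\tr B$. By (a), for small $s$ the integrand of $F(s)$ is $\omega^n$ times the product of
\begin{align*}
 \det(I+sG)&=e^{ks}\bigl(1-\tfrac12s^2\tr(G^2)+O(s^3)\bigr)
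 \intertext{and}
 c-\tr\bigl((I+sG)^{-1}B\bigr)&=\tau+s\tr(BG)-s^2\tr(BG^2)+O(s^3).
\end{align*}
Since $k$ is constant, $e^{ks}$ comes out of the integral. By \eqref{eq:F}, the functions $F(s)$ and $e^{-ks}F(s)$ have the same coefficient of $s^2$. Therefore
\[
 \tbinom n2\,Q(\xi,\xi)=-\int_X\tr\Bigl(\bigl(B+\tfrac\tau2I\bigr)G^2\Bigr)\,\omega^n .
\]
If $b_1,\dots,b_n$ are the eigenvalues of $B$, then \eqref{eq:bc} gives $b_i+\tau=c-\sum_{j\ne i}b_j\ge0$ for every $i$. Hence
\[
 B+\tfrac\tau2I=\tfrac12B+\tfrac12(B+\tau I)\ge\tfrac m2I .
\]
Since $G^2\ge0$ and $\gamma\not\equiv0$, we get $\binom n2Q(\xi,\xi)\le-\frac m2\int_X\tr(G^2)\,\omega^n<0$.
\end{proof}

\begin{lemma}\label{lem:gap}
There are only finitely many null prime divisors $D_1,\dots,D_N$. There is $\eta>0$ such that $L(D)\ge\eta\deg D$ for every other prime divisor $D$.
\end{lemma}

\begin{proof}
If either assertion fails, there are pairwise distinct prime divisors $V_1,V_2,\dots$ with $L(V_j)/\deg V_j\to0$. The classes $\xi_j=\{V_j\}/\deg V_j$ are bounded, by \eqref{eq:mass} and Poincar\'e duality. After passing to a subsequence, $\xi_j\to\xi$. Then $\alpha^{n-1}\cdot\xi=1$ and $L(\xi)=0$. But \eqref{eq:off} gives $Q(\xi,\xi)=\lim_jQ(\xi_j,\xi_{j+1})\ge0$, contradicting Lemma~\ref{lem:hodge}.
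\end{proof}

Since all null subvarieties are divisors, this proves Theorem~\ref{thm:main}(i).

\begin{lemma}\label{lem:E}
There is a divisor $E=\sum_{i=1}^Ne_iD_i$, with positive integer coefficients, such that $Q(E,D_j)\le-2\deg D_j$ for every $j$.
\end{lemma}

\begin{proof}
If $N=0$, take $E=0$. Otherwise let $E'$ maximize $Q(E',E')$ on the simplex of divisors $\sum x_iD_i$ with $x_i\ge0$ and $\sum x_i=1$. We have $L(E')=0$ and $\alpha^{n-1}\cdot E'>0$, so $Q(E',E')<0$ by Lemma~\ref{lem:hodge}. Differentiating along the segment from $E'$ to $D_j$ gives $Q(E',D_j-E')\le0$. Thus
\[
 Q(E',D_j)\le Q(E',E')<0\qquad(1\le j\le N).
\]
The inequalities $Q(E',D_j)<0$ persist when the coefficients of $E'$ are replaced by nearby positive rationals. Multiply the result by a large common denominator.
\end{proof}

\begin{remark}
Although we do not need it, the negative definiteness of $M=(Q(D_i,D_j))$, proved in \cite[\S\S3.1--3.3]{L1}, is now immediate. For $0\ne x\in\R^N$ and $|x|=(|x_i|)_i$, \eqref{eq:off} and Lemma~\ref{lem:hodge} give $x^\top Mx\le|x|^\top M|x|<0$.
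\end{remark}

\section{A current singular exactly on the null locus}

Fix $E$ as in Lemma~\ref{lem:E} and a smooth form $\theta\in\{E\}$. We want a strict subsolution in the class $\alpha-t\{E\}$ for some $t>0$. Theorem~\ref{thm:chen} does not give one directly, because for $E\neq0$ the constant of $(\omega-t\theta,\chi)$ is slightly larger than $c$. We therefore also subtract a multiple of $\omega$ from $\chi$, a shift familiar from \cite{SD}, and compensate afterwards by averaging.

\begin{proposition}\label{prop:sub}
For every small $t>0$, the class $\alpha-\frac t2\{E\}$ contains a K\"ahler form $\Omega$ with $P_\chi(\Omega)<c$.
\end{proposition}

\begin{proof}
Put
\[
 \omega_t=\omega-t\theta,\qquad \chi_t=\chi-t\omega .
\]
Take $0<t<m$ so small that $0<\omega_t\le2\omega$. Then both forms are K\"ahler. Below, $O(t^k)$ denotes a number or a form bounded by $Ct^k$, with $C$ depending only on $\omega,\chi,\theta$.

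\smallskip
\emph{Step 1: Theorem~\ref{thm:chen} applies to $(\omega_t,\chi_t)$.}
Let $c_t$ be the constant of this pair. Then
\[
 (c-c_t)\int_X\omega_t^n=\int_X\bigl(c\,\omega_t^n-n\,\chi_t\wedge\omega_t^{n-1}\bigr)
 =-ntL(E)+nt\int_X\omega^n+O(t^2).
\]
Since $L(E)=0$, this gives
\begin{equation}\label{eq:ct}
 c_t=c-nt+O(t^2).
\end{equation}
Put $\Phi_{p,t}=c_t\,\omega_t^p-p\,\chi_t\wedge\omega_t^{p-1}$, so that $\Phi_{p,t}=\Phi_p+O(t)$. If $V$ is a subvariety other than $D_1,\dots,D_N$, then \eqref{eq:nef}, Lemma~\ref{lem:gap} and \eqref{eq:mass} give
\[
 \int_V\Phi_{p,t}\ge\bigl(\min(m,\eta)-Ct\bigr)\deg V,
\]
with $C$ independent of $V$. For the null divisors we expand one order further, using \eqref{eq:ct}:
\[
 \Phi_{n-1,t}=\Phi_{n-1}-t\,\omega^{n-1}-(n-1)\,t\,\Phi_{n-2}\wedge\theta+O(t^2).
\]
By Lemma~\ref{lem:E},
\[
 \int_{D_j}\Phi_{n-1,t}\ge-t\deg D_j-(n-1)\,t\,Q(E,D_j)-Ct^2\deg D_j\ge(t-Ct^2)\deg D_j .
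\]
So for every small $t>0$, all subvarieties $V$ satisfy
\[
 \int_V\Phi_{p,t}\ge\frac t2\deg V\ge\frac t{2^n}\int_V\omega_t^p .
\]
Theorem~\ref{thm:chen} gives a K\"ahler form $A\in\alpha-t\{E\}$ with $P_{\chi_t}(A)<c_t$.

\smallskip
\emph{Step 2: averaging.}
Put $\Omega=\frac12(A+\omega)$, a K\"ahler form in $\alpha-\frac t2\{E\}$. Let $H\subset T^{1,0}_xX$ be a hyperplane. Choose a basis $v_1,\dots,v_{n-1}$ of $H$ that is $\omega$-orthonormal and $A$-orthogonal. Put $a_i=|v_i|_A^2>0$ and $b_i=|v_i|^2_\chi\ge m>t$. Then
\[
 \sum_i\frac{b_i-t}{a_i}<c_t,\qquad \sum_ib_i\le c,\qquad \tr_{\Omega|H}\chi=\sum_i\frac{2b_i}{a_i+1}.
\]
The Cauchy--Schwarz inequality and the bound $\sqrt{b_i^2-t^2}\ge b_i-t^2/b_i$ give
\[
 \frac{b_i-t}{a_i}+(b_i+t)\ \ge\ \frac{\bigl(\sqrt{b_i-t}+\sqrt{b_i+t}\bigr)^2}{a_i+1}
 \ \ge\ \frac{4b_i}{a_i+1}-\frac{2t^2}m .
\]
Summing over $i$ and using \eqref{eq:ct}, we obtain
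\[
 2\tr_{\Omega|H}\chi\le c_t+c+(n-1)t+\frac{2(n-1)t^2}m=2c-t+O(t^2).
\]
This bound does not depend on $A$, $x$ or $H$. Hence $P_\chi(\Omega)<c$ when $t>0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Fix $t$ and $\Omega$ as in Proposition~\ref{prop:sub}. By compactness there is $\varepsilon>0$ such that $\Omega'=\Omega-\varepsilon\chi$ is K\"ahler and $P_\chi(\Omega')<c$. Put
\[
 S=\Omega'+\tfrac t2[E],\qquad T_0=S+\varepsilon\chi=\Omega+\tfrac t2[E]\in\alpha .
\]
The current $S$ is closed and positive. Its local potentials are $\frac t2\log|f|^2+g$, where $f$ is a local equation of $E$ and $g$ is smooth. So $S$ has analytic singularities, and $E_+(T_0)=\operatorname{Supp}E=D_1\cup\dots\cup D_N$.

It remains to check that $P_\chi(S)\le c$. Let $O'\Subset O$ and $\chi_0\le\chi$ be as in the definition. We have $S*\rho_\delta\ge\Omega'*\rho_\delta$, and $\Omega'*\rho_\delta\to\Omega'$ uniformly on $\overline{O'}$. On this compact set $P_{\chi_0}(\Omega')\le P_\chi(\Omega')<c$. By (c), $P_{\chi_0}(S*\rho_\delta)<c$ on $O'$ for small $\delta$. Thus $T_0\in\KJ(\alpha,\beta)$.
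\end{proof}

\section{Every admissible current is singular on the null locus}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $T=S+\varepsilon\chi'\in\KJ(\alpha,\beta)$. The form $\chi'\in\beta$ may differ from $\chi$. The set $Z=E_+(T)$ is analytic, $S$ is smooth outside $Z$, and the local potentials of $T$ tend to $-\infty$ along $Z$.

The inequality $P_{\chi_0}(S*\rho_\delta)\le c$ implies $S*\rho_\delta\ge\chi_0/c$. At a point $x\notin Z$, let $\delta\to0$, then shrink the chart and let $\chi_0\to\chi'(x)$. This shows that $S>0$ and $P_{\chi'}(S)\le c$ pointwise outside $Z$. By (c), $P_{\chi'}(T)<c$ there.

Suppose that a null divisor $D$ is not contained in $Z$. Choose an open set $U\Subset X\setminus Z$ that meets $D$. By (a),
\[
 \kappa:=\int_{D\cap U}\bigl(c\,T^{n-1}-(n-1)\,\chi'\wedge T^{n-2}\bigr)>0 .
\]

Let $t>0$. The pair $(\omega,\chi'+t\omega)$ has constant $c+nt$. Since $\chi'$ is cohomologous to $\chi$, \eqref{eq:nef} gives, for every subvariety $V$,
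\[
 \int_V\bigl((c+nt)\,\omega^p-p\,(\chi'+t\omega)\wedge\omega^{p-1}\bigr)
 =\int_V\Phi_p+(n-p)\,t\deg V\ge t\deg V .
\]
By Theorem~\ref{thm:chen} there is a K\"ahler form $A\in\alpha$ with $P_{\chi'}(A)\le P_{\chi'+t\omega}(A)<c+nt$.

Write $T=A+dd^c\psi$, and add a constant to $\psi$ so that $\psi>1$ on $U$. Let $h$ be a smooth convex function on $\R$ with $h(y)=0$ for $y\le-1$ and $h(y)=y$ for $y\ge1$. Then
\[
 \widetilde A=A+dd^c\,h(\psi)
\]
is a smooth form in $\alpha$, equal to $A$ near $Z$ and to $T$ on $U$. Outside $Z$,
\[
 \widetilde A=(1-h'(\psi))\,A+h'(\psi)\,T+h''(\psi)\,d\psi\wedge d^c\psi ,
\]
where $0\le h'\le1$ and the last term is semipositive. So $\widetilde A$ is K\"ahler, and (c) gives $P_{\chi'}(\widetilde A)\le c+nt$ on $X$. By (a), the integrand below is therefore nonnegative on $D$. Using $L(D)=0$ for the equality, and keeping only $D\cap U$ for the inequality, we get
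\[
 nt\deg D=\int_D\bigl((c+nt)\,\widetilde A^{\,n-1}-(n-1)\,\chi'\wedge\widetilde A^{\,n-2}\bigr)\ge\kappa .
\]
Since $\kappa>0$ does not depend on $t$, letting $t\to0$ gives a contradiction. Hence $D\subset Z$.
\end{proof}

Parts (i) and (ii) give $\Null(\alpha,\beta)\subset E_{nJ}(\alpha,\beta)$. Part (iii) gives $J$-bigness and the reverse inclusion. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
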